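\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bk}{\mathbf k}
\newcommand{\bj}{\mathbf j}
\newcommand{\bn}{\mathbf n}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{A Combinatorial Mehler Formula for Wronskians\\ of Hermite Polynomials and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate the bilinear generating function of Wronskians of Hermite polynomials in which any number of indices are summed. It is the product of Mehler kernels, an elementary factor and a polynomial, which we express as a sum over Young diagrams and as a weighted sum of characters of the symmetric group. This extends a theorem of Kuznetsov and Yuan and settles their two remaining conjectures, with the optimal constant in the one on integrality. We also prove a converse: up to an additive constant, the potentials built from Wronskians of Hermite polynomials are the only ones whose heat kernel is the Mehler kernel times a finite sum in which time separates from space.
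\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 33C45; 05E05; 35K08

\section{Introduction and main results}

The Hermite polynomials $H_n$ satisfy Mehler's formula \cite[(18.18.28)]{NIST}
\[
E(z,x,y):=\sum_{n\geqslant 0} z^n\frac{H_n(x)H_n(y)}{2^n n!}
=\frac{1}{\sqrt{1-z^2}}\exp\left(\frac{2xyz-(x^2+y^2)z^2}{1-z^2}\right),
\qquad |z|<1,\quad x,y\in\C.
\]
This paper concerns the analogous sums for their Wronskians.

We first fix the notation. For a tuple $\bj=(j_1,\dots,j_M)$ of nonnegative integers, put
\[
H_{\bj}(x):=\det\bigl[\partial_x^{a-1}H_{j_b}(x)\bigr]_{1\leqslant a,b\leqslant M},\quad
|\bj|:=\sum_a j_a,\quad \bj!:=\prod_a j_a!,\quad \Delta(\bj):=\prod_{a<b}(j_b-j_a).
\]
Empty determinants and products equal $1$. The symbol $\bk=(k_1,\dots,k_l)$ is reserved for a strictly increasing sequence of positive integers, and $H_{\bk,\bn}$ is the Wronskian indexed by $\bk$ followed by $\bn$.

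Kuznetsov and Yuan \cite[Theorem 1.1]{KY} proved that for every nonempty $\bk$ there are polynomials $Q_n^{\bk}$ such that
\begin{equation}\label{eq:KY}
\sum_{n\in\Z_{\geqslant0}\setminus\bk} z^n\frac{H_{\bk,n}(x)H_{\bk,n}(y)}{2^{n+l}n!\prod_{j=1}^l(n-k_j)}
=E(z,x,y)\sum_{n=0}^{k_l+1}z^nQ_n^{\bk}(x,y).
\end{equation}
Pupasov-Maksimov \cite{PM} had obtained this for Krein--Adler sequences, that is, for unions of disjoint pairs of consecutive integers. The paper \cite{KY} poses four conjectures on the polynomials $Q_n^{\bk}$, numbered 1.6--1.9 there, and raises the possibility of a combinatorial proof of \eqref{eq:KY} in the spirit of Foata~\cite{Foata}. In a later paper \cite{KY2}, the same authors express $Q_n^{\bk}$ as a sum of $l$ terms involving Wronskians of order $l-1$. They deduce Conjectures 1.7 and 1.8 and the weak form of Conjecture 1.9, namely that $Q_n^{\bk}$ has integer coefficients. This leaves the moment identities of Conjecture 1.6 and the strong form of Conjecture 1.9, which asserts that $\Delta(\bk)^{-2}Q_n^{\bk}(x/2,y/2)\in\Z[x,y]$.

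We study the following extension of the left-hand side of \eqref{eq:KY}. For $m\geqslant1$ and $\bz=(z_1,\dots,z_m)$, let
\begin{equation}\label{eq:defEk}
E_{\bk}(\bz,x,y):=\sum_{\bn} z_1^{n_1}\cdots z_m^{n_m}\,
\frac{H_{\bk,\bn}(x)H_{\bk,\bn}(y)}
{2^{|\bn|+lm+\binom m2}\,\bn!\,\Delta(\bn)\prod_{i=1}^m\prod_{j=1}^l(n_i-k_j)},
\end{equation}
where $\bn$ runs over the $m$-tuples of distinct elements of $\Z_{\geqslant0}\setminus\bk$.

The answer is best written in terms of partitions. The sequence $\bk$ corresponds to the partition $\lambda$ with parts $\lambda_i=k_{l+1-i}-l+i$, and each partition arises from exactly one $\bk$. Let $h(\lambda)$ be the product of the hook lengths of $\lambda$, let $\chi^\lambda$ be the associated irreducible character of the symmetric group, and put
\[
W_\lambda(x):=\frac{H_{\bk}(x)}{2^{\binom l2}\Delta(\bk)},\qquad C_{\bk}:=2^{l(l-1)}\Delta(\bk)^2 .
\]
We write $S_{\lambda/\mu}(\bz)$ for the value of the skew Schur function $s_{\lambda/\mu}$ when each power sum $p_r$ is replaced by
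\[
\delta_r(\bz):=\sum_{i=1}^m\bigl(z_i^r-z_i^{-r}\bigr).
\]
A \emph{configuration of size $N$} is a quadruple $(A,\sigma,\tau,\pi)$, where $A\subseteq\{1,\dots,N\}$, $\sigma$ and $\tau$ are involutions of $A$, and $\pi$ is a permutation of the complement of $A$. The product $\sigma\tau\pi$ is then a permutation of $\{1,\dots,N\}$. If $\sigma$ has $f$ fixed points in $A$ and $e$ transpositions, and the cycles of $\pi$ have lengths $r_1,r_2,\dots$, we set
\[
\alpha_x(\sigma):=(2x)^f(-2)^e,\qquad \gamma_{\bz}(\pi):=\prod_i 2^{r_i}\delta_{r_i}(\bz).
\]

\begin{Theorem}\label{thm:main}
Let $l\geqslant0$ and $m\geqslant1$, and let $\lambda$ be the partition corresponding to $\bk$. The series \eqref{eq:defEk} converges absolutely and locally uniformly for $|z_1|,\dots,|z_m|<1$ and $x,y\in\C$, and
\begin{equation}\label{eq:main}
E_{\bk}(\bz,x,y)=C_{\bk}\,(z_1\cdots z_m)^lP_\lambda(\bz,x,y)
\prod_{i=1}^mE(z_i,x,y)\prod_{1\leqslant i<j\leqslant m}\frac{z_j-z_i}{1-z_iz_j}.
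\end{equation}
Here $(z_1\cdots z_m)^lP_\lambda$ is a polynomial, and
\begin{align}
P_\lambda(\bz,x,y)&=\sum_{\mu\subseteq\lambda}2^{|\lambda|-|\mu|}\frac{h(\lambda)}{h(\mu)}\,
S_{\lambda/\mu}(\bz)\,W_\mu(x)W_\mu(y)\label{eq:diagrams}\\
&=\sum_{(A,\sigma,\tau,\pi)}\alpha_x(\sigma)\,\alpha_y(\tau)\,\gamma_{\bz}(\pi)\,
\frac{\chi^\lambda(\sigma\tau\pi)}{\chi^\lambda(1)},\label{eq:characters}
\end{align}
the last sum being over all configurations of size $|\lambda|$.
\end{Theorem}

For $m=1$ the theorem gives \eqref{eq:KY} with
\begin{equation}\label{eq:QP}
\sum_n z^nQ_n^{\bk}(x,y)=C_{\bk}\,z^lP_\lambda(z,x,y),
\end{equation}
and the coefficients in \eqref{eq:diagrams} become elementary.

\begin{Proposition}\label{prop:strips}
Let $m=1$. If $\lambda/\mu$ contains a $2\times2$ square, then $S_{\lambda/\mu}(z)=0$. Otherwise
\[
S_{\lambda/\mu}(z)=(-1)^{r-c}\,z^{s-r}\bigl(z-z^{-1}\bigr)^c,
\]
where $r$, $s$ and $c$ are the numbers of nonempty rows, nonempty columns and edge-connected components of $\lambda/\mu$.
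\end{Proposition}

Since $c\leqslant r\leqslant l$ and $c\leqslant s\leqslant\lambda_1$, the powers of $z$ in $P_\lambda$ lie between $-l$ and $\lambda_1=k_l+1-l$. This recovers the degree bound in \eqref{eq:KY}. As an example, take $\bk=(2,3)$, so that $\lambda=(2,2)$. Five diagrams $\mu$ contribute, and $2^{-4}P_\lambda(z,x/\sqrt2,y/\sqrt2)$ equals
\[
(x^4+3)(y^4+3)+\bigl(z-z^{-1}\bigr)\bigl[4x^3y^3+6z(x^2-1)(y^2-1)-6z^{-1}(x^2+1)(y^2+1)-12xy\bigr].
\]
Up to normalization, this is the polynomial computed in \cite{PM}.

The next result proves the strong form of \cite[Conjecture 1.9]{KY}, with an additional factor $2^{l(l-1)}$ that cannot be improved.

\begin{Theorem}\label{thm:integrality}
For all $\lambda$ and $m$, the Laurent polynomials
\[
P_\lambda(\bz,x/2,y/2)\qquad\text{and}\qquad 2^{-|\lambda|}P_\lambda\bigl(\bz,x/\sqrt2,y/\sqrt2\bigr)
\]
have integer coefficients, and in each of them the monomial $(xy)^{|\lambda|}$ has coefficient $1$. In particular, the greatest common divisor of all the coefficients of the polynomials $Q_n^{\bk}(x/2,y/2)$, $0\leqslant n\leqslant k_l+1$, is exactly $2^{l(l-1)}\Delta(\bk)^2$.
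\end{Theorem}

The following identities are equivalent to \cite[Conjecture 1.6]{KY}, as we check in the proof. They were established in \cite[Proposition 1.4]{KY} for Krein--Adler sequences.

\begin{Proposition}\label{prop:moments}
Let $D:=(y-x)^{-1}(\partial_x-\partial_y)$. For every nonempty $\bk$,
\begin{equation}\label{eq:moments}
\sum_{n=0}^{k_l+1}(n-l)^jQ_n^{\bk}(x,y)=D^j\bigl[H_{\bk}(x)H_{\bk}(y)\bigr],\qquad j=0,1,2.
\end{equation}
\end{Proposition}

Our last result determines how far a formula of the type \eqref{eq:KY} can extend. The heat kernel of $-\partial_x^2+x^2$ is
\begin{equation}\label{eq:K0}
K_0(t,x,y):=\frac{e^{-t-(x^2+y^2)/2}}{\sqrt\pi}E\bigl(e^{-2t},x,y\bigr)
=\frac{1}{\sqrt{2\pi\sinh2t}}\exp\left(\frac{2xy-(x^2+y^2)\cosh 2t}{2\sinh2t}\right).
\end{equation}
Let $I\subseteq\R$ be an open interval and let $U\colon I\to\C$ be smooth. We call a smooth function $R$ on $[0,\varepsilon)\times I\times I$ a \emph{heat quotient} for $U$ if $R(0,x,y)=1$ and the function $K=K_0R$ satisfies
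\[
\partial_tK=\partial_x^2K-U(x)K,\qquad 0<t<\varepsilon .
\]
Finally, put $U_{\bk}(x):=x^2-2\partial_x^2\ln H_{\bk}(x)$.

\begin{Theorem}\label{thm:converse}
The following conditions are equivalent. In $(b)$ and $(c)$ the sums are finite and all factors are smooth.
\begin{itemize}
\item[$(a)$] $U=U_{\bk}+c$ for some $c\in\C$ and some, possibly empty, $\bk$ such that $H_{\bk}$ has no zeros in $I$.
\item[$(b)$] $U$ has a heat quotient of the form $\sum_j c_j(t)q_j(x,y)$.
\item[$(c)$] $U$ has a heat quotient of the form $\sum_j a_j(t,x)b_j(y)$.
\end{itemize}
When they hold, a heat quotient is given by
\begin{equation}\label{eq:quotient}
R(t,x,y)=e^{-ct}\,\frac{P_\lambda(e^{-2t},x,y)}{W_\lambda(x)W_\lambda(y)}.
\end{equation}
\end{Theorem}

Neither $U$ nor the factors in $(b)$ and $(c)$ are assumed to be rational, or even analytic. For $I=\R$, the Krein--Adler theorem \cite{Adler}, \cite[Theorem 4.2]{GGM} shows that the sequence in $(a)$ is empty or Krein--Adler. Thus, up to an additive constant, the oscillator and the potentials of \cite{PM} are the only smooth potentials on the line with property $(b)$. The closest earlier result that we know is due to Iliev \cite{Iliev}. He compares with the Gaussian kernel in place of $K_0$, and shows that the quotient is a polynomial in $t$ exactly for the rational KdV potentials that decay at infinity.

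The proofs occupy the next section. Theorem \ref{thm:main} rests on Foata's decomposition of a pair of involutions into paths and cycles \cite{Foata}. We keep track, in addition, of the cycle type of the product of the two involutions, and this produces a Mehler formula for all partitions at once (Lemma \ref{lem:master}). The results of \cite{KY,KY2,PM} are not used. For Theorem \ref{thm:converse} we show that $U$ is rational and has trivial monodromy, and then apply Oblomkov's classification~\cite{Oblomkov}.

\section{Proofs}

We work with formal series of symmetric functions, and we write $p_\pi$ for the product of the power sums $p_r$ over the cycle lengths $r$ of a permutation $\pi$. Besides the Jacobi--Trudi and Pieri formulas, we need three standard facts; see \cite[Chapter I, Sections 5 and 7]{Macdonald} and \cite[Section 6.5]{Serre}.
\begin{itemize}
\item[(S1)] For $\pi\in\mathfrak S_N$ and $|\lambda|=N$,
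\[
p_\pi=\sum_{|\nu|=N}\chi^\nu(\pi)s_\nu,\qquad
s_\lambda=\frac1{N!}\sum_{\rho\in\mathfrak S_N}\chi^\lambda(\rho)p_\rho,\qquad
\chi^\lambda(1)=\frac{N!}{h(\lambda)}.
\]
\item[(S2)] For any specialization $\varphi$ of the ring of symmetric functions,
\[
s_\mu\exp\Bigl(\sum_{r\geqslant1}\varphi(p_r)p_r/r\Bigr)=\sum_{\lambda\supseteq\mu}\varphi(s_{\lambda/\mu})s_\lambda .
\]
\item[(S3)] A central element $\sum_\pi a_\pi\pi$ of the group algebra acts in the irreducible representation $\lambda$ as the scalar $\sum_\pi a_\pi\chi^\lambda(\pi)/\chi^\lambda(1)$. If all the $a_\pi$ are integers, this scalar is an integer, since it is both rational and an algebraic integer.
\end{itemize}

The first lemma is known \cite{BHSS,BDS}. We include the proof to fix the normalization.

\begin{Lemma}\label{lem:W}
Let $0\leqslant j_1<\dots<j_M$, and let $\nu$ be the partition with parts $\nu_i=j_{M+1-i}-M+i$. Then
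\begin{equation}\label{eq:W}
H_{\bj}(x)=2^{\binom M2}\Delta(\bj)W_\nu(x),\qquad
W_\nu(x)=\sum_{\sigma\in\mathfrak S_{|\nu|},\ \sigma^2=1}\alpha_x(\sigma)\frac{\chi^\nu(\sigma)}{\chi^\nu(1)} .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\varphi$ be the specialization $p_1\mapsto2x$, $p_2\mapsto-2$ and $p_r\mapsto0$ for $r\geqslant3$. Then $\sum_n\varphi(s_{(n)})t^n=e^{2xt-t^2}$, so $H_n=n!\,\varphi(s_{(n)})$ and $\partial_x^aH_n=2^an!\,\varphi(s_{(n-a)})$, where $s_{(n)}=0$ for $n<0$. By the Jacobi--Trudi formula,
$H_{\bj}=2^{\binom M2}\bj!\,\varphi(s_\nu)$. Moreover,
\begin{equation}\label{eq:hook}
h(\nu)=\bj!/\Delta(\bj),
\end{equation}
see \cite[Chapter I, Section 1, Example 1]{Macdonald}. Hence $H_{\bj}/\bigl(2^{\binom M2}\Delta(\bj)\bigr)=h(\nu)\varphi(s_\nu)$. The right-hand side depends only on $\nu$, so it equals $W_\nu$. The second formula follows from (S1), because $\varphi(p_\sigma)$ equals $\alpha_x(\sigma)$ when $\sigma$ is an involution and vanishes otherwise.
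\end{proof}

We now define
\[
F:=\sum_\nu\frac{W_\nu(x)W_\nu(y)}{2^{|\nu|}h(\nu)}\,s_\nu ,
\]
where the sum is over all partitions.

\begin{Lemma}\label{lem:master}
We have
\begin{align}
F&=\sum_{N\geqslant0}\frac{1}{2^NN!}\sum_{\substack{\sigma,\tau\in\mathfrak S_N\\ \sigma^2=\tau^2=1}}
\alpha_x(\sigma)\alpha_y(\tau)\,p_{\sigma\tau}\label{eq:F1}\\
&=\exp\Bigl(2xy\sum_{r\ \mathrm{odd}}p_r-(x^2+y^2)\sum_{r\ \mathrm{even}}p_r+\sum_{r\geqslant1}\frac{p_r^2}{2r}\Bigr).\label{eq:F2}
\end{align}
Consequently, in the variables $\bw=(w_1,\dots,w_M)$,
\begin{equation}\label{eq:F3}
F(\bw)=\prod_{a=1}^ME(w_a,x,y)\prod_{1\leqslant a<b\leqslant M}\frac1{1-w_aw_b}.
\end{equation}
\end{Lemma}

\begin{proof}
The element $\sum_{\sigma^2=1}\alpha_x(\sigma)\sigma$ of the group algebra of $\mathfrak S_N$ is central. By (S3) and \eqref{eq:W}, it acts in the representation $\nu$ as $W_\nu(x)$. Taking the trace of the product of two such elements, we get
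\[
\sum_{\sigma,\tau}\alpha_x(\sigma)\alpha_y(\tau)\chi^\nu(\sigma\tau)=\frac{N!}{h(\nu)}W_\nu(x)W_\nu(y).
\]
Together with (S1), this proves \eqref{eq:F1}.

Represent a pair $(\sigma,\tau)$ by the graph on $\{1,\dots,N\}$ whose edges are the transpositions of $\sigma$ and of $\tau$, drawn in two colours. The quantity $2^{-N}\alpha_x(\sigma)\alpha_y(\tau)p_{\sigma\tau}$ is multiplicative over the connected components and is invariant under relabelling. By the exponential formula \cite[Section 5.1]{Stanley}, $\ln F$ is the sum \eqref{eq:F1} restricted to connected graphs.

A connected graph is a path or a cycle whose colours alternate. On a path with $r$ vertices, $\sigma\tau$ is an $r$-cycle, since it is a product of all $r-1$ adjacent transpositions in some order. On a cycle with $2r$ vertices, $\sigma\tau$ moves each vertex by two steps, so it consists of two $r$-cycles. The possibilities are listed below; a double edge counts as a cycle with two vertices.
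\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
connected graph & number & $\alpha_x(\sigma)\alpha_y(\tau)$ & term of $\ln F$\\ \hline
path, $r$ vertices, $r$ odd & $r!$ & $4xy(-2)^{r-1}$ & $2xy\,p_r$\\
path, $r$ even, both ends fixed by $\sigma$ & $r!/2$ & $4x^2(-2)^{r-1}$ & $-x^2p_r$\\
path, $r$ even, both ends fixed by $\tau$ & $r!/2$ & $4y^2(-2)^{r-1}$ & $-y^2p_r$\\
cycle, $2r$ vertices & $(2r-1)!$ & $(-2)^{2r}$ & $p_r^2/(2r)$
\end{tabular}
\end{center}
This proves \eqref{eq:F2}. To obtain \eqref{eq:F3}, put $p_r=\sum_aw_a^r$, sum the geometric series, and use
$\sum_rp_r^2/(2r)=-\frac12\sum_{a,b}\ln(1-w_aw_b)$.
\end{proof}

\begin{Remark}
For one variable, the argument above is Foata's proof of Mehler's formula \cite{Foata}. For $x=y=0$, formula \eqref{eq:F3} is the limit $q\to1$ of a Littlewood identity conjectured by Lee, Rains and Warnaar and proved by Albion \cite{Albion}.
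\end{Remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
\[
G:=\exp\Bigl(\sum_{r\geqslant1}\delta_r(\bz)\frac{p_r}{r}\Bigr)
=\sum_{N\geqslant0}\frac{1}{2^NN!}\sum_{\pi\in\mathfrak S_N}\gamma_{\bz}(\pi)p_\pi ,
\]
where the second equality is again the exponential formula. We define $P_\lambda$ by the expansion
\begin{equation}\label{eq:FG}
FG=\sum_\lambda\frac{P_\lambda(\bz,x,y)}{2^{|\lambda|}h(\lambda)}\,s_\lambda .
\end{equation}
The definition of $F$ and (S2) give \eqref{eq:diagrams}. By \eqref{eq:F1}, the part of $FG$ of degree $N$ is
\[
\frac1{2^NN!}\sum_{(A,\sigma,\tau,\pi)}\alpha_x(\sigma)\alpha_y(\tau)\gamma_{\bz}(\pi)\,p_{\sigma\tau\pi},
\]
summed over the configurations of size $N$. Extracting the coefficient of $s_\lambda$ by (S1) gives \eqref{eq:characters}.

It remains to prove \eqref{eq:main}. For $\bj\in\Z_{\geqslant0}^M$ with distinct entries, put
\[
T_{\bj}:=\frac{H_{\bj}(x)H_{\bj}(y)}{2^{|\bj|+\binom M2}\,\bj!\,\Delta(\bj)},
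\]
and put $T_{\bj}:=0$ if two entries coincide. Then $T_{\bj}$ is antisymmetric in $\bj$. If $\bj$ is increasing and corresponds to $\nu$, then $|\bj|=|\nu|+\binom M2$, and \eqref{eq:W} and \eqref{eq:hook} show that $T_{\bj}$ is the coefficient of $s_\nu$ in $F$. For such $\bj$ we also have
\begin{equation}\label{eq:bialternant}
\Delta(\bw)s_\nu(\bw)=\det\bigl[w_a^{j_b}\bigr]_{1\leqslant a,b\leqslant M},\qquad \Delta(\bw):=\prod_{a<b}(w_b-w_a).
\end{equation}
Therefore
\begin{equation}\label{eq:T}
\sum_{\bj\in\Z_{\geqslant0}^M}T_{\bj}\,w_1^{j_1}\cdots w_M^{j_M}=\Delta(\bw)F(\bw).
\end{equation}

We apply \eqref{eq:T} to the $l+m$ variables $w_1,\dots,w_l,z_1,\dots,z_m$, and from now on write $\bw=(w_1,\dots,w_l)$. By \eqref{eq:F3}, the right-hand side becomes
\[
\Delta(\bz)F(\bz)\cdot\Delta(\bw)F(\bw)\prod_{i=1}^m\prod_{a=1}^l\frac{z_i-w_a}{1-z_iw_a}.
\]
The double product is a power series in $\bw$ whose coefficients are polynomials in $\bz$, and it equals $(z_1\cdots z_m)^lG(\bw)$. By \eqref{eq:bialternant}, the coefficient of $w_1^{k_1}\cdots w_l^{k_l}$ in $\Delta(\bw)F(\bw)G(\bw)$ is the coefficient of $s_\lambda$ in $FG$. It follows that $(z_1\cdots z_m)^lP_\lambda$ is a polynomial and that
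\begin{equation}\label{eq:Tk}
\sum_{\bn\in\Z_{\geqslant0}^m}T_{\bk,\bn}\,z_1^{n_1}\cdots z_m^{n_m}
=\Delta(\bz)F(\bz)\,\frac{(z_1\cdots z_m)^lP_\lambda(\bz,x,y)}{2^{|\lambda|}h(\lambda)} .
\end{equation}
Since $\Delta(\bk,\bn)=\Delta(\bk)\Delta(\bn)\prod_{i,j}(n_i-k_j)$, the series \eqref{eq:defEk} is the left-hand side of \eqref{eq:Tk} multiplied by
\[
2^{|\bk|+\binom l2}\,\bk!\,\Delta(\bk)=C_{\bk}\,2^{|\lambda|}h(\lambda).
\]
In view of \eqref{eq:F3}, this proves \eqref{eq:main} as an identity of formal power series in $\bz$. The right-hand side of \eqref{eq:main} is holomorphic for $|z_i|<1$ and $x,y\in\C$. By the Cauchy estimates, its Taylor series in $\bz$ converges absolutely and locally uniformly in this domain.
\end{proof}

The rule in Proposition \ref{prop:strips} is familiar from the character theory of Hecke algebras \cite{Ram}. Here is a direct proof.

\begin{proof}[Proof of Proposition \ref{prop:strips}]
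For $m=1$ we have $G=\sum_az^as_{(a)}\sum_b(-z)^{-b}s_{(1^b)}$. By (S2) and the Pieri formulas,
\[
S_{\lambda/\mu}(z)=\sum_\nu z^{|\lambda/\nu|}(-z)^{-|\nu/\mu|},
\]
where $\nu/\mu$ is a vertical strip and $\lambda/\nu$ is a horizontal strip. A box of $\lambda/\mu$ with another box of $\lambda/\mu$ directly below it must lie in $\nu$. A box with another box of $\lambda/\mu$ directly to its left must lie outside $\nu$. These requirements conflict at the upper right box of a $2\times2$ square.

If there is no such square, each component is a border strip. Exactly $r-c$ boxes are then forced into $\nu$, and exactly $s-c$ are forced out of it. The remaining $c$ boxes are the lower left ends of the components, and each can be assigned freely. The sum is therefore $(-z)^{c-r}z^{s-c}(z-z^{-1})^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integrality}]
Let $N=|\lambda|$. The group $\mathfrak S_N$ acts on the configurations of size $N$ by relabelling. This action preserves the weight $\alpha_x(\sigma)\alpha_y(\tau)\gamma_{\bz}(\pi)$ and conjugates $\sigma\tau\pi$. Hence the sum of $\sigma\tau\pi$ over one orbit is a central element of $\Z[\mathfrak S_N]$. By (S3), the sum of $\chi^\lambda(\sigma\tau\pi)/\chi^\lambda(1)$ over the orbit is an integer. Thus \eqref{eq:characters} writes $P_\lambda$ as an integer linear combination of weights.

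After the substitution $(x,y)\mapsto(x/2,y/2)$, each weight has integer coefficients. For the second substitution, note that $\alpha_{x/\sqrt2}(\sigma)=2^{|A|/2}x^f(-1)^e$ and that $\gamma_{\bz}(\pi)$ is divisible by $2^{N-|A|}$. So each weight becomes $2^N$ times a Laurent polynomial with integer coefficients. The monomial $(xy)^N$ comes only from the configuration with $|A|=N$ and $\sigma=\tau=1$, whose weight is $(4xy)^N$. The last assertion follows from \eqref{eq:QP}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
Let $m=1$ and $\Sigma:=\sum_{r\geqslant1}p_r$. The operator $D$ is a derivation, and \eqref{eq:F2} gives $D\ln F=2\Sigma$. Hence $D^jF=(2\Sigma)^jF$ for all $j$. On the other hand, at $z=1$ we have
\[
G=1,\qquad z\partial_z\ln G=2\Sigma,\qquad (z\partial_z)^2\ln G=0 .
\]
Therefore $(z\partial_z)^j(FG)\big|_{z=1}=D^jF$ for $j=0,1,2$. We compare the coefficients of $s_\lambda$, multiply by $C_{\bk}$, and use \eqref{eq:QP} together with $C_{\bk}W_\lambda(x)W_\lambda(y)=H_{\bk}(x)H_{\bk}(y)$. This gives \eqref{eq:moments}.

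To pass to the form used in \cite{KY}, put $L:=H_{\bk}'/H_{\bk}$, $\Omega:=(L(y)-L(x))/(y-x)$ and $\Pi:=H_{\bk}(x)H_{\bk}(y)$. Then $D\Pi=-\Omega\Pi$ and $D\Omega=(2\Omega-L'(x)-L'(y))/(y-x)^2$. So \eqref{eq:moments} is equivalent to
\begin{gather*}
\sum_nQ_n^{\bk}=\Pi,\qquad \sum_n nQ_n^{\bk}=(l-\Omega)\Pi,\\
\sum_n n^2Q_n^{\bk}=\left((\Omega-l)^2+\frac{L'(x)+L'(y)-2\Omega}{(y-x)^2}\right)\Pi,
\end{gather*}
and these are the three identities of \cite[Conjecture 1.6]{KY}.
\end{proof}

The proof of Theorem \ref{thm:converse} requires four more lemmas. Write $U(x)=x^2+V(x)$ and $z=e^{-2t}$, and let
\begin{equation}\label{eq:theta}
\theta(t,x,y):=\partial_x\ln K_0=\frac{y-x\cosh2t}{\sinh2t}=\frac{2zy-(1+z^2)x}{1-z^2}=\frac{y-x}{2t}+O(t).
\end{equation}
The heat equation for $K_0R$ takes the form $\A_xR=0$, where
\[
\A_x:=K_0^{-1}\bigl(\partial_t-\partial_x^2+U(x)\bigr)K_0=\partial_t-\partial_x^2-2\theta\,\partial_x+V(x).
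\]
By a \emph{formal solution} we mean a formal series $R=\sum_{r\geqslant0}u_r(x,y)t^r$ with $u_r\in C^\infty(I\times I)$ and $\A_xR=0$. It is \emph{normalized} if $u_0=1$. The Taylor series at $t=0$ of a heat quotient is a normalized formal solution. We write $\F:=\C((t))$ for the field of formal Laurent series.

The next lemma records two classical properties of Hadamard expansions.

\begin{Lemma}\label{lem:formal}
Let $R$ be a formal solution.
\begin{itemize}
\item[$(i)$] If $u_0=0$, then $R=0$.
\item[$(ii)$] If $u_0=1$, then $(x-y)u_1(x,y)=-\int_y^xV(s)\,\mathrm ds$ and $R(t,x,y)=R(t,y,x)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Suppose that $r\geqslant1$ and $u_0=\dots=u_{r-1}=0$. By \eqref{eq:theta}, the coefficient of $t^{r-1}$ in $\A_xR$ is $ru_r+(x-y)\partial_xu_r$. Hence $(x-y)^ru_r$ does not depend on $x$. It vanishes at $x=y$, so $u_r=0$. This proves $(i)$.

Now let $u_0=1$. The constant term of $\A_xR$ is $\partial_x[(x-y)u_1]+V(x)$, which gives the formula for $u_1$. Let $\A_y$ be the operator obtained from $\A_x$ by interchanging $x$ and $y$. The operators $\A_x$ and $\A_y$ commute, because they are the conjugates by $K_0$ of two commuting operators. The series $\A_yR$ has no negative powers of $t$, and its constant term is $\partial_y[(y-x)u_1]+V(y)=0$. Since $\A_x\A_yR=0$, part $(i)$ shows that $\A_yR=0$. Thus $R(t,y,x)$ is also a normalized formal solution, and it equals $R(t,x,y)$ by $(i)$.
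\end{proof}

\begin{Lemma}\label{lem:separation}
Suppose that a normalized formal solution is a finite sum $R=\sum_jc_j(t)q_j(x,y)$ with $c_j\in\C[[t]]$ and smooth $q_j$. Then it is also a finite sum $\sum_ja_j(t,x)b_j(y)$ with $a_j\in C^\infty(I)[[t]]$ and $b_j\in C^\infty(I)$.
\end{Lemma}

\begin{proof}
Take a representation with the fewest terms. Then the $c_j$ are linearly independent over $\C$, and so are the $q_j$. The series $z=e^{-2t}$ is transcendental over $\C$, so the field $\C(z)$ embeds in $\F$. Let $\mathcal O\subset\C(z)$ be the ring of rational functions without a pole at $z=0$, and put
\[
\M:=\sum_j\mathcal O\,c_j\subset\F .
\]
This is a finitely generated torsion-free module over a principal ideal domain, so it is free of finite rank.

Fix $x,y\in I$. By \eqref{eq:theta} we have $\theta\in\mathcal O$, so the equation
\begin{equation}\label{eq:Rt}
\partial_tR=\partial_x^2R+2\theta\,\partial_xR-V(x)R
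\end{equation}
shows that $\sum_jc_j'(t)q_j(x,y)\in\M$. This holds for all $x,y$, and the $q_j$ are linearly independent. Hence $c_j'\in\M$ for every $j$. On $\mathcal O$ we have $\partial_t=-2z\partial_z$, and it follows that $\partial_t$ preserves each submodule $z^s\M$, $s\geqslant0$.

Since $\M$ is free, $\bigcap_sz^s\M=0$. We can therefore choose $s$ so that the images $\bar c_j$ of the $c_j$ in $\overline\M:=\M/z^s\M$ are linearly independent over $\C$. The space $\overline\M$ is finite-dimensional and is a module over $\C[z]/(z^s)$. The derivative $\partial_t$ induces a linear map $T$ on it, which satisfies $T(fv)=-2zf'(z)v+fTv$ for $f\in\C[z]/(z^s)$ and $v\in\overline\M$. The function $\bar R(x,y):=\sum_j\bar c_jq_j(x,y)$ satisfies \eqref{eq:Rt} with $T$ in place of $\partial_t$.

Let $\E$ be the Taylor series in $z$ of $e^{-(x^2+y^2)/2}E(z,x,y)$, reduced modulo $z^s$. By \eqref{eq:K0} and the heat equation for $K_0$,
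\[
\partial_x\E=\theta\E,\qquad -2z\partial_z\E-\E=\partial_x^2\E-x^2\E .
\]
Consequently, the $\overline\M$-valued function $\Phi:=\E\bar R$ satisfies
\[
\partial_x^2\Phi-U(x)\Phi=(T-1)\Phi .
\]
This linear system of ordinary differential equations does not involve $y$. Expanding $\Phi(\cdot,y)$ in a basis of its solutions, we see that every coordinate of $\Phi$ is a finite sum of products $a(x)b(y)$ of smooth functions. Since $E(0,x,y)=1$, the element $\E$ is invertible modulo $z^s$, and $\E^{-1}$ is $e^{(x^2+y^2)/2}$ times a polynomial in $z,x,y$. So the coordinates of $\bar R=\E^{-1}\Phi$ are finite sums of such products as well. As the $\bar c_j$ are linearly independent, the same is true of each $q_j$.
\end{proof}

\begin{Lemma}\label{lem:rational}
Suppose that a normalized formal solution is a finite sum $R=\sum_ja_j(t,x)b_j(y)$ with $a_j\in C^\infty(I)[[t]]$ and $b_j\in C^\infty(I)$. Then there is a nonzero polynomial $g$ such that $g(x)g(y)R$ is a polynomial in $x$ and $y$ with coefficients in $\C[[t]]$.
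\end{Lemma}

\begin{proof}
The $\C[y]$-submodule of $C^\infty(I)$ generated by the $b_j$ is finitely generated and torsion-free. So it has a basis $e_1,\dots,e_d$, and we can write
\[
R=\sum_{i=1}^dR_i(t,x,y)e_i(y),
\]
where each $R_i$ is a polynomial in $y$ with coefficients in $C^\infty(I)[[t]]$. The operator $\A_x$ contains no derivatives in $y$, and its coefficients are polynomials in $y$. Hence $\sum_i(\A_xR_i)e_i=0$ implies that $\A_xR_i=0$ for each $i$.

For every fixed $x$, the identity $1=\sum_iR_i(0,x,y)e_i(y)$ is the expansion of $1$ in our basis. Therefore $R_i(0,x,y)=g_i(y)$ is a polynomial independent of $x$. Choose $i$ with $g:=g_i\neq0$. The series $R_i-g(y)R$ is a formal solution with zero constant term, so it vanishes by Lemma \ref{lem:formal}\,$(i)$.

Thus $g(y)u_r(x,y)$ is a polynomial in $y$ whose degree is bounded independently of $r$ and $x$. By Lemma \ref{lem:formal}\,$(ii)$, the same holds with $x$ and $y$ interchanged. Each function $g(x)g(y)u_r(x,y)$ is then a polynomial of uniformly bounded degree in either variable separately. By Lagrange interpolation, it is a polynomial in both.
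\end{proof}

A rational potential $U$ has \emph{trivial monodromy} if, for every $\xi\in\C$, all solutions of $f''-Uf=\xi f$ are meromorphic in $\C$. The next proof adapts to the heat equation the local argument used for eigenfunctions in \cite{DG,CFV}.

\begin{Lemma}\label{lem:monodromy}
Under the assumptions of Lemma \ref{lem:rational}, the function $V$ is rational and bounded at infinity, and $U$ has trivial monodromy.
\end{Lemma}

\begin{proof}
Fix $y\in I$ with $g(y)\neq0$. Then $R\in g(x)^{-1}\F[x]$. By Lemma \ref{lem:formal}\,$(ii)$, the rational function $(y-x)u_1(x,y)$ is a primitive of $V$. So $V$ is rational, and \eqref{eq:Rt} is an identity of rational functions of $x$ over $\F$. If $R$ has degree $e$ in $x$, then $\partial_tR$, $\partial_x^2R$ and $\theta\,\partial_xR$ have degree at most $e$. Hence $V$ is bounded at infinity.

Let $a\in\C$ be a pole of $V$. Then $a\neq y$, because $V$ is smooth on $I$. The primitive of $V$ also has a pole at $a$, and so does $u_1$. Thus $R$ has a pole at $a$ of some order $d\geqslant1$. Comparing the most singular terms in \eqref{eq:Rt}, we find that
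\[
U(x)=\sum_{i\geqslant0}\kappa_i(x-a)^{i-2},\qquad \kappa_0=d(d+1).
\]
By \eqref{eq:K0}, the ratio
\[
\frac{K_0(t,x,y)}{K_0(t,a,y)}=\exp\Bigl(\theta(t,a,y)(x-a)-\tfrac12\coth(2t)(x-a)^2\Bigr)
\]
expands as a power series in $x-a$ over $\F$ with constant term $1$. Its product with $R$ is a series
\[
B=\sum_{j\geqslant0}\beta_j(x-a)^{j-d},\qquad \beta_j\in\F,\quad \beta_0\neq0 .
\]
Equation \eqref{eq:Rt} becomes $\partial_x^2B-UB=\nabla B$, where $\nabla$ is the $\C$-linear operator on $\F$ given by
\[
\nabla:=\partial_t+\bigl(\partial_t\ln K_0(t,a,y)\bigr)=\partial_t+\frac{(a-y)^2}{4t^2}+O\bigl(t^{-1}\bigr).
\]
In terms of coefficients, with $\beta_{-1}:=0$, this says that
\begin{equation}\label{eq:Frobenius}
j(j-2d-1)\beta_j=\nabla\beta_{j-2}+\sum_{i=1}^j\kappa_i\beta_{j-i},\qquad j\geqslant1 .
\end{equation}

With $\xi$ in place of $\nabla$, relation \eqref{eq:Frobenius} is the Frobenius recursion for a solution $f=\sum_jf_j(x-a)^{j-d}$ of $f''-Uf=\xi f$. Starting from $f_0=1$, it determines $f_1,\dots,f_{2d}$ as polynomials $\phi_j(\xi)$. For $j=2d+1$ it imposes a polynomial condition $\phi(\xi)=0$. Running the same steps in \eqref{eq:Frobenius} gives $\beta_j=\phi_j(\nabla)\beta_0$ for $j\leqslant2d$, and then $\phi(\nabla)\beta_0=0$.

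Since $a\neq y$, the operator $\nabla$ lowers the order in $t$ of every nonzero element of $\F$ by exactly two. The elements $\nabla^i\beta_0$, $i\geqslant0$, are therefore linearly independent over $\C$, and so $\phi$ is the zero polynomial. Thus, for every $\xi$, the regular singular point $a$ admits solutions with exponents $-d$ and $d+1$ that are free of logarithms. All solutions are then meromorphic at $a$. Since $a$ was an arbitrary pole, $U$ has trivial monodromy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Assume $(a)$. The functions $f_n(x):=e^{-x^2/2}H_{\bk,n}(x)/H_{\bk}(x)$ satisfy
\[
-f_n''+U_{\bk}f_n=(2n+1-2l)f_n,
\]
by the Darboux--Crum construction; see \cite[Proposition 5.2 and the proof of Proposition 5.5]{GGM}. By Theorem \ref{thm:main} with $m=1$, for $t>0$ we have
\[
\sum_{n\in\Z_{\geqslant0}\setminus\bk}
\frac{e^{-(2n+1-2l+c)t}f_n(x)f_n(y)}{\sqrt\pi\,2^{n+l}n!\prod_j(n-k_j)}
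=K_0(t,x,y)\,e^{-ct}\,\frac{P_\lambda(e^{-2t},x,y)}{W_\lambda(x)W_\lambda(y)}.
\]
The series may be differentiated term by term, because \eqref{eq:defEk} is a locally uniformly convergent series of holomorphic functions. So its sum solves the heat equation with potential $U$. Moreover, $P_\lambda(1,x,y)=W_\lambda(x)W_\lambda(y)$, since $G=1$ at $z=1$ in \eqref{eq:FG}. Hence \eqref{eq:quotient} is a heat quotient, and it has both of the forms required in $(b)$ and $(c)$.

Conversely, assume $(b)$ or $(c)$, and pass to the Taylor series at $t=0$. In case $(c)$ this series satisfies the assumptions of Lemma \ref{lem:rational}, and in case $(b)$ it does so by Lemma \ref{lem:separation}. By Lemma \ref{lem:monodromy}, the potential $U$ is rational, $U(x)-x^2$ is bounded at infinity, and $U$ has trivial monodromy. Oblomkov's theorem \cite{Oblomkov}, also stated in \cite[Theorem 4.1]{GGM}, says that every such potential equals $U_{\bk}$ up to an additive constant, for some $\bk$. A zero of $H_{\bk}$ is a pole of $U_{\bk}$, so $H_{\bk}$ has no zeros in $I$. This proves $(a)$.
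\end{proof}

\end{document}
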